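\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[A short proof of the Hu-Tan-Zhang theorems]{A short proof of the Hu-Tan-Zhang theorems on the Markoff-Hurwitz polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Tan and Zhang found the polynomial automorphisms of $\CC^n$ ($n\ge 3$) that preserve $x_1^2+\cdots+x_n^2-x_1\cdots x_n$. They showed that the Bowditch conditions define a domain of discontinuity for this group, and that a McShane identity holds on the domain. We give short, self-contained proofs of these theorems. Openness, proper discontinuity and the identity all follow from one summability statement, which we prove by examining a single ray of the Cayley tree.
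\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The Markoff equation $x_1^2+x_2^2+x_3^2=x_1x_2x_3$ is quadratic in each variable, so exchanging roots turns one solution into a tree of solutions. Bowditch used this tree to reprove McShane's identity \cite{McS,Bow96}. He then extended the identity to an open set of complex solutions defined by two conditions on the orbit \cite{Bow98}. The other level sets of the Markoff polynomial were treated in \cite{TWZ,HTZid}.

The equation in $n\ge3$ variables goes back to Hurwitz \cite{Hur}. The associated polynomial
\[
H(\bx)=x_1^2+\cdots+x_n^2-x_1\cdots x_n
\]
is preserved by the involutions $b_1,\dots,b_n$ of $\CC^n$, where $b_i$ changes only the $i$th coordinate and sends it to
\[
x_i'=\prod_{k\ne i}x_k-x_i .
\]
Hu, Tan and Zhang \cite{HTZ} asked which polynomial automorphisms preserve $H$, where they act properly discontinuously, and which identities hold along the orbits. They answered these questions in three theorems. Our purpose is to prove all three, in full generality, by a shorter route.

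Let $\Gamma_n=\langle b_1,\dots,b_n\mid b_1^2=\cdots=b_n^2=\mathrm{Id}\rangle$. Let $\Lambda=\Upsilon_n\rtimes S_n$, where $\Upsilon_n$ changes the signs of an even number of coordinates and $S_n$ permutes the coordinates. The first theorem extends the case $n=3$, due to Horowitz \cite{Hor}.

\begin{thm}[\cite{HTZ}]\label{thm:aut}
The action of $\Gamma_n$ on $\CC^n$ is faithful. The polynomial automorphisms of $\CC^n$ preserving $H$ form the group $\Gamma_n\rtimes\Lambda$, and the linear ones form $\Lambda$. In particular, $\Gamma_n$ is normal and has finite index.
\end{thm}

For the other two we need the Cayley tree $\Delta$ of $\Gamma_n$. Its vertex set is $V(\Delta)=\Gamma_n$, and an edge labeled $i$ joins $v$ to $vb_i$. A starting point $\ba\in\CC^n$ places the vector $\Phi(v)=v^{-1}(\ba)$ at each vertex $v$, so that $\Phi(vb_i)=b_i\Phi(v)$.

An \emph{alternating geodesic} is a bi-infinite geodesic of $\Delta$ that uses only two labels. We write $\A$ for the set of these. If $\gamma\in\A$ has labels $i,j$ and $\bx=\Phi(v)$ for a vertex $v$ of $\gamma$, then
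\[
\phi(\gamma)=\prod_{k\ne i,j}x_k \qquad\text{and}\qquad \sigma(\gamma)=\sum_{k\ne i,j}x_k^2
\]
do not depend on $v$. Let $\D=\D_n$ be the set of starting points that satisfy the \emph{Bowditch conditions}:
\begin{itemize}
\item[(B1)] no value of $\phi$ lies in $[-2,2]$;
\item[(B2)] for some $K>2$, the set $\A_\phi(K)=\{\gamma\in\A:|\phi(\gamma)|\le K\}$ is finite.
\end{itemize}

\begin{thm}[\cite{HTZ}]\label{thm:domain}
The set $\D\subset\CC^n$ is non-empty, open and $\Gamma_n$-invariant, and the action of $\Gamma_n$ on it is properly discontinuous. Its closure does not contain the origin.
\end{thm}

\begin{thm}[\cite{HTZ}]\label{thm:identity}
If $\ba\in\D$ and $H(\ba)=\mu$, then
\begin{equation}\label{eq:identity}
\sum_{\gamma\in\A}\left(1-\Big(1+\frac{2\mu}{n(n-1)(\sigma(\gamma)-\mu)}\Big)\sqrt{1-\frac{4}{\phi(\gamma)^2}}\,\right)=1,
\end{equation}
where the square roots have positive real part and the series is absolutely convergent. For $\mu=0$ this reads $\sum_{\gamma}h(\phi(\gamma))=1$, with $h(t)=1-\sqrt{1-4/t^2}$.
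\end{thm}

The proofs of the last two theorems in \cite{HTZ} first show that $\A_\phi(K)$ is edge-connected. They then construct finite attracting subtrees from explicit cut-off functions, and compare these trees under perturbation. Convergence comes from Fibonacci growth of $\log^+|\phi|$, together with a count of the values of the Fibonacci function on a Sierpinski simplex.

We need none of these steps. We use $n$ explicit regions of $\CC^n$, independent of $\ba$, which we call \emph{traps}. Once a path has entered a trap, every further step multiplies the norm by at least $n$, while the tree branches only $n-1$ ways. The sum of the reciprocal norms is therefore bounded by a geometric series. If the corresponding sum over the whole tree diverged, it would diverge beyond every vertex of some ray. But a ray either enters a trap, or eventually follows an alternating geodesic whose distant side branches all start in traps. This argument is locally uniform in $\ba$, so it also yields openness and proper discontinuity. The identity follows by dominated convergence.

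\medskip
\noindent{\it Remarks:}
\begin{enumerate}
\item Attracting subtrees originate in \cite{Bow98} and remain the usual tool in related settings; see \cite{MP,LMP,Sch}. The closest argument to ours that we know is that of H.~Tan, Y.~Zhang and Y.~Zhang \cite[\S2]{TZZ}, who prove openness directly for $n=3$ within the surface $H=0$. They also use inequality \eqref{eq:basic} below and locally uniform growth along alternating geodesics. They work with a connected set of small values, treat the case where it is empty separately, and use the equation $H=0$ in both cases. The argument here needs neither connectedness nor the value of $H$, and gives convergence along with openness for every $n$.

\item Inequality \eqref{eq:basic} is classical, and is a form of Bowditch's fork lemma. Forward invariant escape regions are familiar from the iteration of trace maps \cite{Rob}. The formula in Lemma \ref{lem:geodesic} is standard \cite{Bow98,TWZ,HTZ}. In \S\ref{s:identity}, the weights and their finite sum are Bowditch's \cite{Bow96}, and the idea of sharing the $\mu$-term among the geodesics comes from \cite{HTZid,HTZ}.

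\item For $n=3$ and $\mu=0$, the assertion about the origin is due to Bowditch \cite{Bow98}, with an explicit bound by Ng and Tan \cite{NT}. Rebelo and Roeder \cite{RR} study the dynamics near the origin for $n=3$ by a Zassenhaus lemma. We follow the plan of \cite{HTZ}, which adapts \cite{NT}. The arXiv version of \cite{HTZ} omits the proof of the estimate on which this plan rests, and we prove what is needed in \S\ref{ss:origin}.

\item Fibonacci growth is of independent interest, but it is not part of the three theorems and we do not reprove it.
\end{enumerate}

\medskip
Section \ref{s:setting} contains the notation and three short lemmas. In \S\ref{s:domain} we prove the summability statement and Theorem \ref{thm:domain}, and in \S\ref{s:identity} we deduce Theorem \ref{thm:identity}. Two questions are raised in \S\ref{s:further}. The Appendix proves Theorem \ref{thm:aut}. No result from the references is used in the proofs.

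\section{The tree and basic estimates}\label{s:setting}

\subsection{Notation}
For $\bx\in\CC^n$ put $\|\bx\|=\max_k|x_k|$ and $\phi_{ij}(\bx)=\prod_{k\ne i,j}x_k$, where $i\ne j$. Since $x_j'=\phi_{ij}(\bx)x_i-x_j$, we have
\begin{equation}\label{eq:basic}
|x_j|\le|x_i|\quad\Longrightarrow\quad |x_j'|\ge(|\phi_{ij}(\bx)|-1)\,|x_i| .
\end{equation}

We root $\Delta$ at $v_0=\mathrm{Id}$ and write $d(v)$ for the distance from $v_0$ to $v$. For $\gamma\in\A$, let $v_\gamma$ be the vertex of $\gamma$ nearest to the root. A vertex $v\ne v_0$ has one parent $v^-$ and $n-1$ children. The \emph{branch} $T_v$ consists of $v$ and all its descendants. Let $c(v)$ be the label of the edge $v^-v$. If $\Phi(v)=\bx$, we set
\[
p(v)=x_1\cdots x_n,\qquad\text{and}\qquad z(v)=x_{c(v)}\quad\text{for } v\ne v_0 .
\]
Thus $z(v)$ is the coordinate created on arrival at $v$.

The quantities $p(v)$, $z(v)$ and $\phi(\gamma)$ are polynomials in the starting point. A statement holds \emph{on $U$} if it holds for every starting point in $U$, and $\sup_U$ is understood in the same way, with $1/0=\infty$.

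\subsection{Traps}
For $1\le i\le n$, the $i$th \emph{trap} is
\[
W_i=\{\bx\in\CC^n:\ |x_i|=\|\bx\|\ \text{ and }\ |\phi_{kl}(\bx)|\ge n+1\text{ for all }k\ne l\}.
\]
A vertex $v\ne v_0$ is \emph{trapped} if $\Phi(v)\in W_{c(v)}$.

\begin{lem}\label{lem:trap}
If $\bx\in W_i$ and $j\ne i$, then $b_j\bx\in W_j$ and $|x_j'|\ge n\|\bx\|$. Consequently, if $v$ is trapped on $U$, then $|p|$ increases from parent to child within $T_v$, and
\[
\sum_{w\in T_v}\sup_U|z(w)|^{-1}\le n\,\sup_U|z(v)|^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $|x_j'|\ge n|x_i|=n\|\bx\|$. So the $j$th coordinate has become the largest and no coordinate has decreased in modulus, whence $b_j\bx\in W_j$. By induction, each of the $(n-1)^m$ vertices $w\in T_v$ at distance $m$ from $v$ is trapped and satisfies $|z(w)|\ge n^m|z(v)|$ on $U$. Finally, $\sum_{m\ge0}((n-1)/n)^m=n$.
\end{proof}

Each $\phi_{kl}$ omits only two coordinates. This gives the following way of reaching a trap.
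\begin{itemize}
\item[($*$)] If at least three coordinates tend to infinity and the others stay bounded away from zero, then every $\phi_{kl}$ tends to infinity.
\end{itemize}

\subsection{A lower bound for the product}

\begin{lem}\label{lem:lower}
If $\ba\in\D$, then $\inf_v|p(v)|>0$. In particular, no coordinate of any $\Phi(v)$ vanishes.
\end{lem}

\begin{proof}
By (B1) and (B2), $\inf_\gamma|\phi(\gamma)|>0$. Now use
$(x_1\cdots x_n)^{n-2}=\phi_{12}\phi_{23}\cdots\phi_{n-1,n}\phi_{n1}$.
\end{proof}

\subsection{Alternating geodesics}\label{ss:geodesic}
List the vertices of $\gamma\in\A$ in order, in either direction, as $u_m$, $m\in\Z$. Let $y_m$ be the coordinate of $\Phi(u_m)$ indexed by the label of the edge $u_{m-1}u_m$. The two coordinates of $\Phi(u_m)$ indexed by the labels of $\gamma$ are then $y_{m-1}$ and $y_m$, and
\begin{equation}\label{eq:rec}
y_{m+1}+y_{m-1}=\phi(\gamma)y_m,\qquad p(u_m)=\phi(\gamma)y_{m-1}y_m .
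\end{equation}

\begin{lem}\label{lem:geodesic}
Let $\ba\in\D$, and write $\phi(\gamma)=\lambda+\lambda^{-1}$ with $|\lambda|>1$, as {\rm (B1)} allows. Then
\[
y_m=A\lambda^m+B\lambda^{-m}\quad\text{with } AB\ne0,
\]
and $p(u_{m-1})/p(u_m)\to\lambda^{-2}$ as $m\to+\infty$. Moreover, there are $\rho>1$ and a neighborhood $U$ of $\ba$ such that, for all large $m$, we have $|y_m|\ge\rho^m$ on $U$.
\end{lem}

\begin{proof}
The formula for $y_m$ is the general solution of the recurrence in \eqref{eq:rec}. If $AB=0$, then $p(u_m)\to0$ in one direction, against Lemma \ref{lem:lower}. The limit follows from $A\ne0$. Near $\ba$, the numbers $\lambda$, $A=(\lambda y_0-y_{-1})/(\lambda-\lambda^{-1})$ and $B=y_0-A$ depend continuously on the starting point. Hence the last assertion holds for any $\rho$ with $1<\rho<|\lambda|$.
\end{proof}

\section{Summability and the domain of discontinuity}\label{s:domain}

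\subsection{The summability statement}

\begin{prop}\label{prop:main}
Let $\ba\in\D$. Then
\begin{itemize}
\item[(a)] $\sum_{w\ne v_0}\sup_U|z(w)|^{-1}<\infty$ for some neighborhood $U$ of $\ba$;
\item[(b)] at $\ba$, we have $|p(w^-)|\le|p(w)|$ for all but finitely many $w$.
\end{itemize}
\end{prop}

\begin{proof}
Call $v\ne v_0$ \emph{good} if (a) and (b) hold with $w$ restricted to $T_v$, and \emph{bad} otherwise. It is enough to show that the $n$ children of $v_0$ are good. If all the children of $v$ are good, then so is $v$: intersect their neighborhoods with one on which $z(v)$ is bounded away from zero. So every bad vertex has a bad child. If the proposition fails, there is therefore a ray of bad vertices $u_1,u_2,\dots$, each a child of the one before. We show that every such ray contains a good vertex, which is a contradiction.

\smallskip
\emph{Case 1: at least three labels occur infinitely often on the ray.}
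Then the ray has only finitely many vertices on any one alternating geodesic. Take $K$ as in (B2). There is $M\ge2$ such that for $m\ge M$ the vertex $u_m$ lies on no member of $\A_\phi(K)$. For such $m$, let $\bx=\Phi(u_m)$, and let $i,j$ be the labels of the two edges of the ray at $u_m$, named so that $|x_j|\le|x_i|$. By \eqref{eq:basic}, $|x_j'|\ge(K-1)|x_j|$. With $p_m=|p(u_m)|$, this gives
\begin{equation}\label{eq:max}
\max\{p_{m-1},p_{m+1}\}\ge(K-1)p_m\qquad(m\ge M).
\end{equation}
We cannot have $p_{m-1}\ge(K-1)p_m$ for all $m\ge M$, since then $p_m\to0$, against Lemma \ref{lem:lower}. So $p_{m+1}\ge(K-1)p_m$ for some $m\ge M$, and then by \eqref{eq:max} for all later $m$.

Thus, from some point on, each step multiplies the modulus of the coordinate it changes by at least $K-1>1$. The coordinates whose labels occur infinitely often tend to infinity, and the others are eventually non-zero constants. By ($*$), all $|\phi_{kl}(\Phi(u_m))|$ exceed $n+1$ for large $m$. As $\|\Phi(u_m)\|\to\infty$, we can choose such an $m$ with $\|\Phi(u_m)\|>\|\Phi(u_{m-1})\|$. Then $z(u_m)$ is strictly the largest coordinate in modulus, so $\Phi(u_m)$ lies in the interior of $W_{c(u_m)}$. Hence $u_m$ is trapped on a neighborhood of $\ba$, and it is good by Lemma \ref{lem:trap}.

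\smallskip
\emph{Case 2: only two labels $i,j$ occur infinitely often.}
Then the ray eventually follows some $\gamma\in\A$. Index $\gamma$ to agree with the ray, so that $z(u_m)=y_m$ for large $m$, and take $\rho$ and $U$ from Lemma \ref{lem:geodesic}. The coordinates $x_k$ with $k\ne i,j$ are constant along $\gamma$. After shrinking $U$, they are bounded and bounded away from zero on $U$. For large $m$, the children of $u_m$ are $u_{m+1}$ and the vertices $u_mb_k$ with $k\ne i,j$, and
\[
z(u_mb_k)=y_{m-1}y_m\prod_{l\ne i,j,k}x_l-x_k .
\]
Since $y_{m-1}$ and $y_m$ tend to infinity uniformly on $U$, we get $|z(u_mb_k)|\ge\|\Phi(u_m)\|\ge\rho^m$ on $U$ for large $m$. So three coordinates of $\Phi(u_mb_k)$ tend to infinity uniformly, and the $k$th is the largest. By ($*$), $u_mb_k$ is trapped on $U$ for large $m$. For large $M$, Lemma \ref{lem:trap} now gives
\[
\sum_{w\in T_{u_M}}\sup_U|z(w)|^{-1}\le\sum_{m\ge M}\big(1+(n-2)n\big)\rho^{-m}<\infty .
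\]
Also, at $\ba$, $|p|$ increases across every edge of $T_{u_M}$ when $M$ is large. This holds along the ray by Lemma \ref{lem:geodesic}, from $u_m$ to $u_mb_k$ by the bound on $z(u_mb_k)$, and beyond $u_mb_k$ by Lemma \ref{lem:trap}. So $u_M$ is good.
\end{proof}

\begin{cor}\label{cor:sums}
Every $\ba\in\D$ has a neighborhood $U$ with
\[
\sum_{v\in V(\Delta)}\sup_U|p(v)|^{-1}<\infty\qquad\text{and}\qquad\sum_{\gamma\in\A}\sup_U|\phi(\gamma)|^{-1}<\infty .
\]
\end{cor}

\begin{proof}
Each coordinate of each $\Phi(v)$ is either a coordinate of the starting point or some $z(w)$. By Proposition \ref{prop:main}(a), on a small enough $U$ they all have modulus at least some $\delta>0$. Hence $|p(v)|\ge\delta^{n-1}|z(v)|$ for $v\ne v_0$. If $v_\gamma\ne v_0$, then $c(v_\gamma)$ is not a label of $\gamma$, so $|\phi(\gamma)|\ge\delta^{n-3}|z(v_\gamma)|$. Only $\binom n2$ alternating geodesics pass through each vertex, so both sums converge.
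\end{proof}

\subsection{Openness and proper discontinuity}
We now prove Theorem \ref{thm:domain}, apart from the assertion about the origin.

Replacing $\ba$ by $g(\ba)$ replaces $\Phi(v)$ by $\Phi(g^{-1}v)$. Since $v\mapsto g^{-1}v$ is a label-preserving automorphism of $\Delta$, the set $\D$ is invariant.

The point $\ba_0=(n+1,\dots,n+1)$ lies in every $W_i$. By Lemma \ref{lem:trap} its whole orbit lies in the traps. So $|\phi(\gamma)|\ge n+1>3$ for all $\gamma$, and $\ba_0\in\D$.

Let $\ba\in\D$ and take $U$ from Corollary \ref{cor:sums}. All but finitely many $\gamma$ satisfy $|\phi(\gamma)|>3$ on $U$. The finitely many remaining values avoid $[-2,2]$ on a smaller neighborhood of $\ba$. That neighborhood lies in $\D$, so $\D$ is open.

Let $\mathcal K\subset\D$ be compact. Covering it by finitely many such $U$, we see that $|p(v)|\to\infty$ uniformly on $\mathcal K$ as $d(v)\to\infty$. The product $x_1\cdots x_n$ is bounded on $\mathcal K$, so $v^{-1}(\mathcal K)$ meets $\mathcal K$ for only finitely many $v$. Thus the action is properly discontinuous.

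\subsection{A neighborhood of the origin}\label{ss:origin}
The next proposition completes the proof of Theorem \ref{thm:domain}.

\begin{prop}\label{prop:origin}
If $\|\ba\|^{n-2}\le1/40$, then $\ba\notin\D_n$.
\end{prop}

\begin{proof}
The map
\[
\pi(\bx)=x_4\cdots x_n\,(x_1,x_2,x_3)=(\phi_{23}(\bx),\phi_{13}(\bx),\phi_{12}(\bx))
\]
satisfies $\pi b_i=b_i\pi$ for $i=1,2,3$. So the function $\phi$ of $\pi(\ba)$ is the restriction of that of $\ba$ to the geodesics in the subtree spanned by $\langle b_1,b_2,b_3\rangle$. Hence $\pi(\D_n)\subset\D_3$, and we may assume $n=3$.

Suppose that $\ba\in\D_3$ and $\|\ba\|\le1/40$. Then $\mu=H(\ba)$ satisfies $|\mu|<1/400$. The set $\A_\phi(0.1)$ is finite and non-empty. Choose $\gamma$ in it with $d(v_\gamma)$ maximal, write $x=\phi(\gamma)$, and use the notation of \S\ref{ss:geodesic}. Put
\[
\alpha=y_m-\lambda^{-1}y_{m-1},\qquad\beta=y_m-\lambda y_{m-1}.
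\]
The equation $H(\Phi(u_m))=\mu$ says that $\alpha\beta=\mu-x^2$. Since $\alpha/\beta=-(A/B)\lambda^{2m-2}$, we can choose $m$ with $|\lambda|^{-1}\le|\alpha/\beta|\le|\lambda|$. As $|\lambda|+|\lambda|^{-1}\le|x|+2\le2.1$, we obtain
\[
|\alpha|^2+|\beta|^2\le(|\lambda|+|\lambda|^{-1})\,|\alpha\beta|\le2.1\Big(\frac1{400}+\frac1{100}\Big)=\frac{2.1}{80}.
\]
On the other hand,
\begin{align*}
|\alpha|^2+|\beta|^2&=2|y_m|^2+(|\lambda|^2+|\lambda|^{-2})|y_{m-1}|^2-2\operatorname{Re}(x\,y_{m-1}\overline{y_m})\\
&\ge1.9\,(|y_{m-1}|^2+|y_m|^2).
\end{align*}
Therefore $|y_{m-1}|^2+|y_m|^2<(0.12)^2$. Both moduli are less than $0.12$, and the smaller is less than $0.085$. If the smaller is $|y_{m-1}|$, then \eqref{eq:rec} gives $|y_{m+1}|<0.012+0.085<0.1$. Otherwise it gives $|y_{m-2}|<0.1$. In either case $|y_s|,|y_{s+2}|<0.1$ for some $s$.

Since $n=3$, each edge $u_ru_{r+1}$ lies on exactly one alternating geodesic $\gamma_r\ne\gamma$. It meets $\gamma$ only in that edge, and $\phi(\gamma_r)=y_r$. The edges for $r=s$ and $r=s+2$ have no common vertex, so one of $\gamma_s,\gamma_{s+2}$ avoids $v_\gamma$. This geodesic contains a descendant of $v_\gamma$, and being connected it consists entirely of such descendants. As it belongs to $\A_\phi(0.1)$, this contradicts the choice of $\gamma$.
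\end{proof}

\section{The identity and its proof}\label{s:identity}

In this section we fix $\ba\in\D$, put $\mu=H(\ba)$, and prove Theorem \ref{thm:identity}.

\subsection{Weights and a finite identity}
For $\Phi(v)=\bx$ let $\psi_i(v)=x_i^2/p(v)=x_i/\prod_{k\ne i}x_k$. The definition of $b_i$ and the equation $H(\bx)=\mu$ give
\begin{gather}
\psi_i(v)+\psi_i(vb_i)=1,\label{eq:edge}\\
\sum_{i=1}^n\psi_i(v)=1+\frac{\mu}{p(v)}.\label{eq:vertex}
\end{gather}
If $e$ is an edge labeled $j$ from $v$ to one of its children, its \emph{weight} is $\psi(e)=\psi_j(v)$.

For $m\ge1$, let $C_m$ be the set of edges leaving the ball $\{v:d(v)\le m\}$. Each $\gamma\in\A$ with $d(v_\gamma)<m$ contains exactly two edges of $C_m$; let $h_m(\gamma)$ be the sum of their weights. For all other $\gamma$ put $h_m(\gamma)=0$. Every $e\in C_m$ lies on exactly one $\gamma$ with $d(v_\gamma)<m$, namely the one containing $e$ and the edge before $e$ on the path from the root.

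Now sum \eqref{eq:vertex} over the ball. By \eqref{eq:edge}, each interior edge contributes $1$ to the left side. The ball has one more vertex than it has edges, so
\begin{equation}\label{eq:finite}
\sum_{\gamma\in\A}h_m(\gamma)=\sum_{e\in C_m}\psi(e)=1+\sum_{d(v)\le m}\frac{\mu}{p(v)} .
\end{equation}

\subsection{Passing to the limit}
Let $e\in C_m$ leave the ball at $v$ and have label $j$. Put $i=c(v)$, and let $\gamma$ be the geodesic through $v$ with labels $i,j$. We have $\psi_i(v)\psi_j(v)=\phi(\gamma)^{-2}$ and $1/\psi_i(v)=1+x_i'/x_i$. Hence
\begin{equation}\label{eq:weight}
\psi(e)=\frac{1}{\phi(\gamma)^2}\Big(1+\frac{p(v^-)}{p(v)}\Big).
\end{equation}
For fixed $\gamma$, apply Lemma \ref{lem:geodesic} in both directions. As $m\to\infty$,
\[
h_m(\gamma)\longrightarrow\frac{2(1+\lambda^{-2})}{(\lambda+\lambda^{-1})^2}=1-\frac{1-\lambda^{-2}}{1+\lambda^{-2}}=h(\phi(\gamma)),
\]
because the last fraction has positive real part and its square is $1-4/\phi(\gamma)^2$.

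By \eqref{eq:weight} and Proposition \ref{prop:main}(b), once $m$ is large we have $|h_m(\gamma)|\le4|\phi(\gamma)|^{-2}$ for all $\gamma$. These bounds are summable by Corollary \ref{cor:sums}. Dominated convergence in \eqref{eq:finite} gives
\begin{equation}\label{eq:first}
\sum_{\gamma\in\A}h(\phi(\gamma))=1+\mu\sum_{v\in V(\Delta)}\frac1{p(v)},
\end{equation}
with both series absolutely convergent.

\subsection{Regrouping the vertex sum}
At a vertex $v$ of a geodesic $\gamma$ with labels $i,j$, relation \eqref{eq:vertex} can be written as
\[
1-\psi_i(v)-\psi_j(v)=\frac{\sigma(\gamma)-\mu}{p(v)} .
\]
Sum this over the vertices of $\gamma$ with $d(v)\le m$, where $m>d(v_\gamma)$. By \eqref{eq:edge}, the left side adds up to $1-h_m(\gamma)$. In the limit,
\[
\sqrt{1-\frac4{\phi(\gamma)^2}}=(\sigma(\gamma)-\mu)\sum_{v\in\gamma}\frac1{p(v)} .
\]
The left side is not zero, so $\sigma(\gamma)\ne\mu$. Each vertex lies on $\binom n2$ alternating geodesics, and $\sum_v|p(v)|^{-1}<\infty$. Therefore
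\[
\sum_{v\in V(\Delta)}\frac1{p(v)}=\frac{2}{n(n-1)}\sum_{\gamma\in\A}\frac{1}{\sigma(\gamma)-\mu}\sqrt{1-\frac4{\phi(\gamma)^2}},
\]
again with absolute convergence. Substituting this in \eqref{eq:first} gives \eqref{eq:identity}. \qed

\section{Further questions}\label{s:further}

\begin{enumerate}
\item Proposition \ref{prop:main} uses the formula for $b_i$ but never the invariant $H$. Can the same argument replace the attracting subtrees in \cite{MP,LMP}, where the edge relations have additional terms?
\item We have not tried to optimize the constant in Proposition \ref{prop:origin}. What is the radius of the largest polydisc about the origin that is disjoint from $\D_n$?
\end{enumerate}

\section*{Appendix: The automorphism group}

We prove Theorem \ref{thm:aut}. The argument is the degree reduction of \cite{Hor,HTZ}, shortened by using both the sum and the product of the two roots.

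\begin{proof}
The groups $\Gamma_n$ and $\Lambda$ preserve $H$. Even sign changes commute with each $b_i$, and conjugation by $S_n$ permutes the $b_i$. For $\ba_0=(n+1,\dots,n+1)$, Lemma \ref{lem:trap} gives $\|g(\ba_0)\|>\|\ba_0\|$ for every non-empty reduced word $g$ in the $b_i$, whereas $\Lambda$ preserves the norm. So $\Gamma_n$ acts faithfully, and together with $\Lambda$ it generates $\Gamma_n\rtimes\Lambda$.

Let $\Theta=(R_1,\dots,R_n)$ be a polynomial automorphism preserving $H$, and put $r_i=\deg R_i\ge1$. Replace $\Theta$ by an element of the coset $\Gamma_n\Theta$ for which $r=r_1+\cdots+r_n$ is least. By symmetry, assume $r_1\le\cdots\le r_n$. The last component $R_n'$ of $b_n\circ\Theta$ has degree $r_n'\ge r_n$, and
\[
R_n+R_n'=R_1\cdots R_{n-1},\qquad R_nR_n'=R_1^2+\cdots+R_{n-1}^2-H .
\]
The first relation gives $r_n'\ge r_1+\cdots+r_{n-1}$. The second then gives
\[
r\le r_n+r_n'\le\max\{2r_{n-1},n\}.
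\]
Since $n\ge3$, we have $r>2r_{n-1}$. So $r\le n$, and $\Theta$ is affine.

It remains to show that an affine automorphism preserving $H$ lies in $\Lambda$. The terms of degree $n$ in $H\circ\Theta=H$ show that the linear parts of the $R_i$ have product $x_1\cdots x_n$. By unique factorization, after a permutation we have $R_i=c_ix_i+d_i$ with $c_1\cdots c_n=1$. The coefficient of $\prod_{k\ne i}x_k$ gives $d_i=0$, and that of $x_i^2$ gives $c_i^2=1$. Hence $\Theta\in\Lambda$.
\end{proof}

\end{document}
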